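# TESTING AN ARBITRARY CONVEX HYPOTHESIS ON A MEAN VECTOR. OPTIMAL SEPARATION RATES FOR GENERAL NORMS AND SMOOTHNESS CLASSES

Claude

*Autonomous unpublished manuscript*

We study how far the mean of a random vector must be from a convex set for the discrepancy to be detectable, the distance being measured in an arbitrary norm. For Gaussian errors with unknown variance, we determine the minimax separation rate of every closed convex set up to constants. For sub-Gaussian errors, we do the same for every convex cone within every symmetric convex smoothness class, and tests based on linear contrasts are always optimal. Our main result covers every convex hypothesis and every compact convex class of alternatives. It identifies, up to logarithmic factors, the best accuracy of procedures which exhibit a violated constraint, as multiple tests do. The answer is a modulus of continuity in which small perturbations are replaced by sub-Gaussian ones. The proof rests on a localization theorem for the Gaussian location model. Finally, we show that for unrestricted tests and a known variance, the rate is not determined by the local shape of the set.

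## 1. Introduction.

1.1. *The framework.* We observe

$$Y=f+\xi\in\mathbb R^n, \tag{1}$$

where $f$ is unknown and $\xi$ is a centered error. In the Gaussian case $\xi=\sigma\varepsilon$, with $\varepsilon$ a standard Gaussian vector. We wish to test that $f$ belongs to a nonempty closed convex set $\mathcal C\ne\mathbb R^n$. We write $|\cdot|$ for the Euclidean norm, fix another norm $\|\cdot\|$, and set

$$\Delta(f)=\inf_{g\in\mathcal C}\|f-g\|.$$

The alternatives may be restricted to a convex class $\mathcal F$. For instance, $f$ lists the values of a regression function at arbitrary design points, in any number of variables, $\mathcal C$ expresses monotonicity, convexity or a differential inequality, and $\mathcal F$ expresses smoothness.

Let $h(t)=\sup_{g\in\mathcal C}\langle t,g\rangle$, and let $\mathcal T$ be the set of vectors $t$ of dual norm at most 1 with $h(t)<\infty$. Each $t\in\mathcal T$ defines a linear constraint implied by the hypothesis. By duality,

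$$\Delta(f)=\max_{t\in\mathcal T}v(t,f),\qquad\text{where } v(t,f)=\langle t,f\rangle-h(t). \tag{2}$$

Baraud, Huet and Laurent (2005) reject the hypothesis when one of a family of such constraints appears significantly violated. They obtain optimal rates for the sup-norm and Hölder classes of order at most 1. We ask what the optimal rate is for a general triple $(\mathcal C,\mathcal F,\|\cdot\|)$.

For a random vector $X$, write $X\in\mathcal S(s)$ if $\mathbb E e^{\langle u,X\rangle}\le e^{s^2|u|^2/2}$ for all $u\in\mathbb R^n$. Such a vector is centered. The central quantity of the paper is

$$\omega(s)=\sup\big\{\mathbb E\Delta(X)-\Delta(g):\ X\in\mathcal F\text{ a.s.},\ X-\mathbb EX\in\mathcal S(s),\ g\in\mathbb R^n,\ |g-\mathbb EX|\le s\big\}. \tag{3}$$

Deterministic vectors $X$ give an ordinary modulus of continuity. Random ones account for the number of directions in which the hypothesis may fail.

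Section 2 treats an unknown variance, and Section 3 treats cones under sub-Gaussian errors. In both cases a simpler form of (3) is the minimax rate among all tests. Section 4 contains the general result, in which (3) governs the procedures that locate a violation. Section 5 shows what changes when the error law is known exactly and no violation has to be located. The proofs are given in Sections 6–10.

1.2. *Earlier work.* Optimal sup-norm rates for qualitative hypotheses in one variable were obtained by Dümbgen and Spokoiny (2001), Baraud, Huet and Laurent (2005) and Akakpo, Balabdaoui and Durot (2014). Juditsky and Nemirovski (2002) found the $\mathbb L^r$ rates for positivity, monotonicity and convexity up to logarithms, assuming smoothness under both hypotheses.

General theories exist for other configurations. Donoho and Liu (1991) showed that the modulus of continuity governs linear functionals over convex classes. Goldenshluger, Juditsky and Nemirovski (2015) treat convex hypotheses against convex alternatives, and finite unions of these. The loss then depends on the number of convex pieces, which for the set $\{\Delta\ge\rho\}$ is typically exponential or infinite. Wei, Wainwright and Guntuboyina (2019) study pairs of nested cones under a nonobliqueness condition.

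The closest work is that of Blanchard, Carpentier and Gutzeit (2018), who consider arbitrary convex sets, the Euclidean distance and a known variance. They show that the rate lies between $\sigma$ and $\sigma\sqrt n$, and evaluate it for half-spaces, for balls and, up to logarithms, for orthants. They ask for a description valid for every $\mathcal C$, and suggest a localized notion of smoothness of the boundary. Theorem 1 gives a description when the variance is unknown. Proposition 2 shows that, when it is known, the local shape of the boundary does not suffice. We give no formula for the minimax rate among all tests in that last case.

1.3. *Separation rates and conventions.* We fix $\alpha,\beta>0$ with $\eta=1-\alpha-\beta>0$. The letters $K$ and $c$ denote positive constants depending only on $\alpha$ and $\beta$, which may change from line to line. In particular they do not depend on $n$, $\mathcal C$, $\mathcal F$ or the norm. Procedures may be randomized. The separation rate of a test is the infimum of those $\rho$ for which its power is at least $1-\beta$ at all admissible alternatives with $\Delta(f)\ge\rho$.

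We use four standard facts.

(a) The total variation distance between $\mathcal N(f,\sigma^2I)$ and $\mathcal N(g,\sigma^2I)$ is at most $|f-g|/(2\sigma)$.

(b) By sufficiency of the sample mean, one can generate $N$ independent $\mathcal N(f,N\sigma^2I)$ vectors from one $\mathcal N(f,\sigma^2I)$ vector when $\sigma$ is known.

(c) Let $X$ have law $\mu$, and let $m(\cdot)$ denote the mean of a law. By the variational formula for entropy [see Bobkov and Götze (1999)], $X-\mathbb EX\in\mathcal S(s)$ if and only if $|m(\nu)-m(\mu)|^2\le2s^2\mathrm{KL}(\nu\|\mu)$ whenever the divergence is finite. In that case, for any random variable $Z$,

$$\mathbb E\big|\mathbb E[X\mid Z]-\mathbb EX\big|^2\le2s^2I(X;Z), \tag{4}$$

where $I$ denotes mutual information.

(d) Let $\mathcal X$ be compact and convex and $\mathcal Y$ convex. If a real function on $\mathcal X\times\mathcal Y$ is convex and lower semicontinuous in $x$ and concave in $y$, then $\min_x\sup_y=\sup_y\min_x$ [Fan (1953)].

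## 2. Testing a convex hypothesis when the variance is unknown.

2.1. *The model and the optimal rate.* Baraud, Huet and Laurent (2005) take their contrasts in a linear space $V$ and estimate $\sigma$ from the residuals. They evaluate the power when the mean squared bias of these residuals is at most of order $\sigma^2$. The canonical form of this situation is

$$Y=f+\sigma\varepsilon\in\mathbb R^n,\qquad Y'=f'+\sigma\varepsilon'\in\mathbb R^k, \tag{5}$$

with $k\ge1$ and independent errors. A test has level $\alpha$ if it does so for all $f\in\mathcal C$, $f'\in\mathbb R^k$ and $\sigma>0$. For each $\sigma$, let $\rho_\sigma(\Phi)$ be the separation rate of a test $\Phi$ over the alternatives $f\in\mathbb R^n$, $|f'|^2\le k\sigma^2$.

We set

$$W(\sigma)=\sup_{\theta\in\mathcal C}\mathbb E\Delta(\theta+\sigma\varepsilon),\qquad \hat\sigma^2=|Y'|^2/q_k,$$

where $q_k$ is the $\alpha/2$ quantile of the $\chi^2$ law with $k$ degrees of freedom.

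THEOREM 1. *The test $\Phi^*$ which rejects when $\Delta(Y)>2W(\hat\sigma)/\alpha$ has level $\alpha$. For every level-$\alpha$ test $\Phi$ and every $\sigma>0$,*

$$\rho_\sigma(\Phi^*)\le KW(\sigma)\qquad\text{and}\qquad\rho_\sigma(\Phi)\ge W(\sigma)/K.$$

COMMENT. One test is thus rate-optimal at all noise levels, whatever the set and the norm. For a cone, $W(\sigma)=\sigma\mathbb E\Delta(\varepsilon)$. The lower bound confounds a random mean with a larger variance, a device used by Baraud (2004) for confidence balls.

2.2. *A test which needs no calibration.* In this subsection the norm is Euclidean. Let $\Pi$ be the projection onto $\mathcal C$, and let $\mathrm{df}(y)$ be the divergence of $y\mapsto y-\Pi y$, which exists almost everywhere.

PROPOSITION 1. *The test which rejects when*

$$\Delta^2(Y)>\tfrac83\,\hat\sigma^2\big\{\mathrm{df}(Y)\log2+\log(2/\alpha)\big\}$$

*has level $\alpha$. Its power is at least $1-\beta$ whenever $f\notin\mathcal C$, $|f'|^2\le k\sigma^2$ and*

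$$\Delta^2(f)\ge K\,\mathbb E\Delta^2(\Pi f+2\sigma\varepsilon). \tag{6}$$

*In particular its separation rate is at most $KW(\sigma)$.*

COMMENT. This test requires only one projection and its Jacobian. Condition (6) involves the single point $\Pi f$ instead of the least favorable point of $\mathcal C$. For polyhedra, critical values based on the active constraints are studied by Al Mohamad, van Zwet, Cator and Goeman (2020) and Cox and Shi (2023). The use of a divergence as degrees of freedom follows Meyer and Woodroofe (2000).

## 3. Testing a cone within a smoothness class.

Let $\mathcal C$ be a closed convex cone, and let $\mathcal F$ be compact, convex and symmetric about 0. In (1) we assume only that $\xi\in\mathcal S(\sigma)$, with $\sigma$ given. The errors may be non-Gaussian, heteroscedastic and dependent, and the level and the power are required for all such error laws. As in Juditsky and Nemirovski (2002), $f$ belongs to $\mathcal F$ under both hypotheses. Let

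$$\omega_0(\sigma)=\sup\{\mathbb E\Delta(X):\ X\in\mathcal F\text{ a.s.},\ X\in\mathcal S(\sigma)\}.$$

THEOREM 2. *Every level-$\alpha$ test has separation rate at least $\omega_0(\sigma)/K$, even if its power is required only for $\mathcal N(0,\sigma^2I/2)$ errors. Conversely, there is a level-$\alpha$ test with separation rate at most $K\omega_0(\sigma)$ which rejects when*

$$\sup_t\{\langle t,Y\rangle-q_t\}>0,$$

*for a deterministic family of vectors $t\in\mathbb R^n$ and thresholds $q_t$.*

COMMENT. In this model, multiple testing of linear contrasts loses only a constant factor, for every cone, class and norm. The contrasts need not belong to $\mathcal T$, since the thresholds may absorb a bias over $\mathcal F$. The test inverts a mixture of likelihood ratios, in the spirit of Wasserman, Ramdas and Balakrishnan (2020).

## 4. A general result.

We return to Gaussian errors and now suppose $\sigma$ known. The set $\mathcal C$ is again arbitrary, and no smoothness is assumed under the null. The class $\mathcal F$ is any compact convex set. We denote its Euclidean diameter by $D$ and set

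$$\Lambda=\log(e+D/\sigma).$$

For bounded regression functions and fixed $\sigma$, $\Lambda=O(\log n)$.

4.1. *Procedures which locate a violation.* A *certified procedure* is a pair of statistics $(\hat t,\hat L)\in\mathcal T\times\mathbb R$ such that

$$\mathbb P_f\big(\hat L\le v(\hat t,f)\big)\ge1-\alpha\qquad\text{for all } f\in\mathbb R^n. \tag{7}$$

It names a constraint and gives a lower confidence bound for its violation. The multiple tests of Baraud, Huet and Laurent (2005) and Dümbgen and Spokoiny (2001) are of this kind. Indeed, they provide simultaneous lower bounds for a family of violations, and one reports the largest.

The *accuracy* of the procedure is the infimum of those $\delta\ge0$ for which

$$\mathbb P_f\big(\hat L\ge\Delta(f)-\delta\big)\ge1-\beta\qquad\text{for all } f\in\mathcal F. \tag{8}$$

Rejecting when $\hat L>0$ gives a level-$\alpha$ test of $\mathcal C$ whose separation rate over $\mathcal F$ is at most the accuracy. More generally, for each $r\ge0$, rejecting when $\hat L>r$ separates "$\Delta(f)\le r$" from "$\Delta(f)>r+\delta$." Let $\delta^*(\sigma)$ be the infimum of the accuracy over all certified procedures.

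THEOREM 3. *For every closed convex set $\mathcal C$, every compact convex class $\mathcal F$ and every norm,*

$$\frac{\omega(\sigma/2)}{K\Lambda}\le\delta^*(\sigma)\le K\,\omega(K\Lambda\sigma).$$

COMMENT 1. Convexity of $\Delta$ along the segment from $f$ to $g$, together with (3) for $X=f$, gives

$$\Delta(f)-\Delta(g)\le\omega(s)\max(1,|f-g|/s),\qquad f\in\mathcal F,\ g\in\mathbb R^n. \tag{9}$$

Suppose that $\mathcal C$ is a cone and $\mathcal F$ is symmetric. Then $\Delta(X)\le\Delta(X-\mathbb EX)+\Delta(\mathbb EX)$ and $X-\mathbb EX\in2\mathcal F$. Homogeneity and (9) yield $\omega(\lambda s)\le3\lambda\omega(s)$ for $\lambda\ge1$. In this case $\delta^*(\sigma)$ is within a factor $K\Lambda$ of $\omega(\sigma)$.

COMMENT 2. Consider positivity or monotonicity on the design $i/n$, the sup-norm, and a bounded Hölder class of order $\gamma\le1$ and constant $L$. Let $P$ average over blocks of about $j$ consecutive points. It preserves $\mathcal C$ and contracts the norm, so

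$$\Delta(X)-\Delta(g)\le\|X-PX\|_\infty+\|P(X-g)\|_\infty.$$

Hence $\omega(s)$ is at most a constant times $L(j/n)^\gamma+s\sqrt{\log(n)/j}$. Optimizing over $j$ gives the rate $(\log(n)/n)^{\gamma/(1+2\gamma)}$ of Baraud, Huet and Laurent (2005).

4.2. *Localization.* The modulus (3) involves only priors which are sub-Gaussian about a single point. To pass from these to arbitrary priors, one would like to condition on $Y$. But a posterior distribution need not be sub-Gaussian at the scale of the noise, since it may hesitate between distant points. The next theorem shows that a suitably coarsened observation removes this difficulty.

THEOREM 4. *Let $X$ take its values in a finite set of diameter at most $D$, and let $Y=X+\sigma\varepsilon$ with $\varepsilon$ independent of $X$. Set*

$$N=\lceil\log_2(2+D^2/\sigma^2)\rceil,\qquad s=3N\sigma.$$

*There exist a randomized statistic $Z$ of $Y$ and a further random variable $U$, both finitely valued, with the following properties. Writing $m_Z=\mathbb E[X\mid Z]$ and $m_{Z,U}=\mathbb E[X\mid Z,U]$:*

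(i) *conditionally on $(Z,U)$, $X-m_{Z,U}\in\mathcal S(s)$;*

(ii) *$\mathbb E|m_{Z,U}-m_Z|^2\le s^2$.*

COMMENT. Decompositions of a measure into concentrated pieces at a small cost in entropy are due to Austin (2018) and Eldan (2020); see also El Alaoui and Montanari (2022). What we need in addition is (ii): the center of the piece can be recovered from noisy data, with an error that does not depend on the dimension. Step 1 of the proof is a form of the classical optimality condition of rate–distortion theory and of mixture likelihoods [Lindsay (1983)].

Theorem 4 also gives a criterion for testing against alternatives with no structure at all.

COROLLARY 1. *There is a constant $K$ with the following property. Let $\mathcal A$ be any set of diameter at most $D$, and let $s'=K\Lambda\sigma$. Suppose that every random vector $X$ with values in $\mathcal A$ and $X-\mathbb EX\in\mathcal S(s')$ has its mean at Euclidean distance more than $s'$ from $\mathcal C$. Then some level-$\alpha$ test of $\mathcal C$ has power at least $1-\beta$ throughout $\mathcal A$.*

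## 5. Unrestricted tests with a known variance.

If $\sigma$ is known exactly, a test can subtract the contribution of the noise from a statistic such as $|Y|^2$, and so detect a discrepancy that it cannot locate. We show that the resulting gain depends on global features of $\mathcal C$ and is unstable in $\sigma$. Let $\rho^*(\mathcal C,\sigma)$ be the minimax Euclidean separation rate over $\mathbb R^n$ among all level-$\alpha$ tests, and let $B(x,r)$ denote a Euclidean ball.

PROPOSITION 2. *For $n$ large enough there are convex bodies $\mathcal C_1,\mathcal C_2\subset\mathbb R^n$ with the following properties.*

(i) *For every $x$ there is an orthogonal map $O$ such that $O\big(\mathcal C_2\cap B(x,c\sqrt n)\big)=\mathcal C_1\cap B(Ox,c\sqrt n)$. The same holds with the two bodies exchanged.*

(ii) *$\rho^*(\mathcal C_1,1)\le K$, whereas $\rho^*(\mathcal C_2,1)\ge c\sqrt n$.*

(iii) *$\rho^*(\mathcal C_2,c)\le K$.*

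COMMENT. The two bodies have the same local shapes up to a fixed fraction of their diameter, yet their rates are the two extremes allowed by Blanchard, Carpentier and Gutzeit (2018). By (ii) and (iii), changing $\sigma$ by a constant factor can change the rate by a factor of order $\sqrt n$. This cannot happen for $W$; see (16).

## 6. Proof of Theorem 4.

All laws $\mu,\nu$ below are carried by the given finite set. For $X\sim\mu$ and a finitely valued variable $U$, let $\mu_U$ be the conditional law of $X$ given $U$. For $a>0$ let

$$\varphi_a(\mu)=\frac{|m(\mu)|^2}{2a}+H(\mu),$$

where $H$ is the Shannon entropy. Define the gain of $U$ by

$$\Gamma_a(U)=\mathbb E\varphi_a(\mu_U)-\varphi_a(\mu)=\frac{\mathbb E|m(\mu_U)-m(\mu)|^2}{2a}-I(X;U),$$

and let $G_a(\mu)=\sup_U\Gamma_a(U)\ge0$.

The function $\varphi_a+G_a$ is the least concave majorant of $\varphi_a$, which is continuous on a simplex. By Carathéodory's theorem the supremum is attained. Also, $a\mapsto G_a(\mu)$ is convex and nonincreasing, as a supremum of such functions.

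STEP 1. *If $U$ attains $G_a(\mu)$, then conditionally on $U$, $X-m(\mu_U)\in\mathcal S(\sqrt a)$.*

PROOF. Let $\nu$ be a value of $\mu_U$ of positive probability. Then $G_a(\nu)=0$, since otherwise $U$ could be refined with a larger gain. Let $\nu'\ll\nu$. For small $p>0$ we can write $\nu=p\nu'+(1-p)\nu''$, where $\nu''=\nu+O(p)$ is a probability with the same support as $\nu$. The gain of this decomposition is

$$p\left\{\frac{|m(\nu')-m(\nu)|^2}{2a}-\mathrm{KL}(\nu'\|\nu)\right\}+O(p^2).$$

It is nonpositive for all small $p$, so the expression in braces is nonpositive. We conclude by fact (c). □

STEP 2. *Let $X\sim\mu$ and $Y=X+\tau\varepsilon$. There is a finitely valued randomized statistic $Z$ of $Y$ such that*

$$\mathbb EG_a(\mu_Z)\le G_a(\mu)-G_{a+\tau^2}(\mu). \tag{10}$$

PROOF. We may assume $m(\mu)=0$. Let $U$ attain $G_{a+\tau^2}(\mu)$, with $(X,U)$ independent of $\varepsilon$. Draw $Z$ from the conditional law of $U$ given $Y$, using independent randomization. Then $(Y,Z)$ and $(Y,U)$ have the same law.

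Since $\mathbb E[Y\mid U]=m(\mu_U)$, the Cauchy–Schwarz inequality gives

$$\frac{\mathbb E|m(\mu_U)|^2}{a+\tau^2}=\frac{\mathbb E\big|m(\mu_Z)+\tau\mathbb E[\varepsilon\mid Z]\big|^2}{a+\tau^2}\le\frac{\mathbb E|m(\mu_Z)|^2}{a}+\mathbb E\big|\mathbb E[\varepsilon\mid Z]\big|^2.$$

By data processing, the independence of $X$ and $\varepsilon$, and (4) applied to $\varepsilon$,

$$\begin{aligned}I(X;U)\ge I(Y;U)=I(Y;Z)=I((X,\varepsilon);Z)&\ge I(X;Z)+I(\varepsilon;Z)\\&\ge I(X;Z)+\tfrac12\mathbb E\big|\mathbb E[\varepsilon\mid Z]\big|^2.\end{aligned}$$

Subtracting the second display from half of the first, the terms in $\varepsilon$ cancel and we obtain $G_{a+\tau^2}(\mu)\le\Gamma_a(Z)$. Finally, concavity of $\varphi_a+G_a$ gives $\Gamma_a(Z)+\mathbb EG_a(\mu_Z)\le G_a(\mu)$. This proves (10). □

STEP 3. *Iteration.* For $a>2\tau^2$, convexity in $a$ gives

$$G_a-G_{a+\tau^2}\le\tfrac12(G_{a-2\tau^2}-G_a)\le\tfrac12G_{a-2\tau^2}. \tag{11}$$

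Set $\tau^2=N\sigma^2$ and $a_j=2(j+1)\tau^2$. Use (b) to obtain from $Y$ observations $Y_1,\dots,Y_N$ of $X$ with independent errors of variance $\tau^2$.

Let $\mu_0$ be the law of $X$. Having constructed $Z_1,\dots,Z_{j-1}$ and the corresponding conditional law $\mu_{j-1}$, apply Step 2 to $\mu_{j-1}$, $Y_j$ and $a_j$. This defines $Z_j$ and $\mu_j$. By (10) and (11),

$$\mathbb EG_{a_N}(\mu_N)\le2^{-N}G_{a_0}(\mu_0)\le2^{-N}\frac{D^2}{4\tau^2}\le\frac14.$$

Set $Z=(Z_1,\dots,Z_N)$. Given $Z$, let $U$ attain $G_{2a_N}(\mu_N)$. Since $2a_N=4N(N+1)\sigma^2\le s^2$, Step 1 proves (i).

Let $V=\mathbb E[\,|m_{Z,U}-m_Z|^2\mid Z]$. Conditionally on $Z$,

$$G_{a_N}(\mu_N)\ge\Gamma_{a_N}(U)=\Gamma_{2a_N}(U)+\frac V{4a_N}\ge\frac V{4a_N}.$$

Therefore $\mathbb EV\le a_N\le s^2$, which is (ii). □

## 7. Proofs of Theorem 3 and Corollary 1.

In Sections 7.1 and 7.3 we split $Y$ into two independent observations $Y_1,Y_2$ of variance $2\sigma^2$. We denote by $s$ the number given by Theorem 4 for $Y_1$, so that $\sigma\le s\le K\Lambda\sigma$.

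7.1. *The upper bound.* Consider the nonnegative loss

$$\ell(t,f)=\Delta(f)-v(t,f)+s|t|.$$

Let $\mathcal T_0=\{t\in\mathcal T:h(t)\le\max_{f\in\mathcal F}\|f\|\}$. This set is compact and convex. The loss is bounded on $\mathcal T_0\times\mathcal F$, and it is convex and lower semicontinuous in $t$.

STEP 1. *For each finitely supported prior on $\mathcal F$, some rule based on $Y_1$ with values in $\mathcal T_0$ has Bayes risk at most $4\omega(s)$.*

PROOF. Let $m\in\mathcal F$. Apply (2) to the set $\mathcal C+B(0,s)$, whose support function is $h+s|\cdot|$. We obtain $t_m\in\mathcal T$ such that

$$v(t_m,m)-s|t_m|=\min_{|g-m|\le s}\Delta(g)\ge\Delta(m)-\omega(s).$$

The middle term is nonnegative, so $h(t_m)\le\langle t_m,m\rangle\le\|m\|$ and $t_m\in\mathcal T_0$.

Let $X$ follow the prior, take $Z,U$ from Theorem 4, and choose $\hat t=t_{m_Z}$. Since $v$ is affine in its second argument,

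$$\mathbb E\ell(\hat t,X)\le\mathbb E\Delta(X)-\mathbb E\Delta(m_Z)+\omega(s).$$

By (i) and (3), $\mathbb E\Delta(X)\le\mathbb E\Delta(m_{Z,U})+\omega(s)$. By (9) and (ii),

$$\mathbb E\Delta(m_{Z,U})-\mathbb E\Delta(m_Z)\le\omega(s)\big(1+\mathbb E|m_{Z,U}-m_Z|/s\big)\le2\omega(s).$$

This gives the bound $4\omega(s)$. Replacing $\hat t$ by $\mathbb E[\hat t\mid Y_1]$ removes the randomization without increasing the risk. □

STEP 2. *Conclusion.* The measurable maps from $\mathbb R^n$ to $\mathcal T_0$ form a convex, weakly compact subset of $\mathbb L^2$ of the standard Gaussian measure. For each $f$ the risk is convex on this set. It is lower semicontinuous in norm by Fatou's lemma, hence weakly lower semicontinuous. By (d) and Step 1, there is a single rule $\hat t=\hat t(Y_1)$ such that

$$\sup_{f\in\mathcal F}\mathbb E_f\ell(\hat t,f)\le4\omega(s).$$

Set $\hat L=v(\hat t,Y_2)-\sigma|\hat t|\sqrt{2/\alpha}$. Chebyshev's inequality, applied conditionally on $Y_1$, gives (7) for all $f\in\mathbb R^n$. For $f\in\mathcal F$,

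$$\mathbb E_f|\Delta(f)-\hat L|\le\mathbb E_f\big[\Delta(f)-v(\hat t,f)\big]+K\sigma\mathbb E_f|\hat t|\le K\omega(s).$$

Markov's inequality gives (8) with $\delta=K\omega(s)$. Since $\omega$ is nondecreasing, the upper bound follows. □

7.2. *The lower bound.* Let $(\hat t,\hat L)$ satisfy (7) and (8).

STEP 1. *For $f\in\mathcal F$ and $g\in\mathbb R^n$,*

$$\Delta(f)-\Delta(g)\le\delta\max\big(1,|f-g|/(\eta\sigma)\big). \tag{12}$$

PROOF. We have $\mathbb P_g(\hat L\le\Delta(g))\ge1-\alpha$ and $\mathbb P_f(\hat L\ge\Delta(f)-\delta)\ge1-\beta$. If $\Delta(f)-\Delta(g)>\delta$, these events are disjoint, so the total variation distance between $\mathbb P_f$ and $\mathbb P_g$ is at least $\eta$. By (a), this is impossible when $|f-g|\le\eta\sigma$. The general case follows from convexity along the segment. □

STEP 2. *Let $X\in\mathcal F$ have mean $m$, with $X-m\in\mathcal S(\sigma/2)$. There is a random vector $X'$ with these same properties such that*

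$$\mathbb E\Delta(X')\ge\mathbb E\Delta(X)-\delta,\qquad\mathbb E|X'-m|^2\le\tfrac12\mathbb E|X-m|^2+\sigma^2\log(1/\eta). \tag{13}$$

PROOF. For $f\in\mathcal F$, the event $E_f=\{v(\hat t,f)\ge\Delta(f)-\delta\}$ has $\mathbb P_f$-probability at least $\eta$. Given $X=f$, draw the data $Z$ (the observation together with any randomization) from $\mathbb P_f(\cdot\mid E_f)$. Set $X'=\mathbb E[X\mid Z]$.

Then $X'\in\mathcal F$ by convexity, $\mathbb EX'=m$, and $X'-m\in\mathcal S(\sigma/2)$ by Jensen's inequality. As $\hat t$ is a function of $Z$,

$$\mathbb E\Delta(X')\ge\mathbb Ev(\hat t,X')=\mathbb Ev(\hat t,X)\ge\mathbb E\Delta(X)-\delta.$$

By (c), $|\mathbb E_f[\varepsilon\mid E_f]|^2\le2\log(1/\eta)$. Hence

$$\begin{aligned}\mathrm{KL}\big(\mathbb P_f(\cdot\mid E_f)\,\|\,\mathbb P_m\big)&=\log\frac1{\mathbb P_f(E_f)}+\frac{|f-m|^2}{2\sigma^2}+\frac{\langle f-m,\mathbb E_f[\varepsilon\mid E_f]\rangle}\sigma\\&\le2\log(1/\eta)+\frac{|f-m|^2}{\sigma^2}.\end{aligned}$$

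The mutual information $I(X;Z)$ is at most the average of this divergence over the law of $X$. By (4), $\mathbb E|X'-m|^2\le\sigma^2I(X;Z)/2$, which completes the proof of (13). □

STEP 3. *Conclusion.* Let $(X,g)$ be admissible in the definition of $\omega(\sigma/2)$, and let $m=\mathbb EX$. Apply Step 2 successively $N=\lceil\log_2(2+D^2/\sigma^2)\rceil$ times. The resulting vector $X_N$ satisfies

$$\mathbb E|X_N-m|^2\le\sigma^2\big(1+2\log(1/\eta)\big),$$

so that $\mathbb E|X_N-g|\le K\sigma$. By (13) and (12),

$$\mathbb E\Delta(X)-\Delta(g)\le N\delta+\mathbb E\Delta(X_N)-\Delta(g)\le(N+K)\delta.$$

Thus $\omega(\sigma/2)\le K\Lambda\delta$. □

7.3. *Proof of Corollary 1.* Take $s'\ge s$. Let $X$ follow a finitely supported prior on $\mathcal A$, and apply Theorem 4 to $Y_1$. By (i) and the assumption, $m_{Z,U}$ is at Euclidean distance more than $s'$ from $\mathcal C$.

Choose $u=u(Z)$ with $|u|\le1$ such that $\langle u,m_Z\rangle-h(u)$ is the Euclidean distance from $m_Z$ to $\mathcal C$. The test which rejects when $\langle u,Y_2\rangle-h(u)>\sigma\sqrt{2/\alpha}$ has level $\alpha$ on $\mathcal C$. Under the prior,

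$$\langle u,Y_2\rangle-h(u)\ge s'-2|m_{Z,U}-m_Z|-|\langle u,X-m_{Z,U}\rangle|-|\langle u,Y_2-X\rangle|.$$

Each subtracted term has expectation at most $2s$. By Markov's inequality, the average power is at least $1-\beta$ once $s'/s$ exceeds a constant.

The level-$\alpha$ tests form a convex, weak-$*$ compact subset of $\mathbb L^\infty$, on which the power at any point is linear and continuous. By (d), one of them has power at least $1-\beta$ at every point of $\mathcal A$. □

## 8. Proof of Theorem 2.

Here $\Delta$ is subadditive and positively homogeneous. Consequently, if $X\in\lambda\mathcal F$ and $X\in\mathcal S(\lambda\sigma)$, then $\mathbb E\Delta(X)\le\lambda\omega_0(\sigma)$. We may assume $\omega_0(\sigma)>0$, since otherwise $\Delta$ vanishes on $\mathcal F$.

We need the following fact. If $M\ge e$ and $\mathbb Ee^{\langle u,X\rangle}\le Me^{\sigma^2|u|^2/2}$ for all $u$, then

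$$|\mathbb EX|\le\lambda\sigma\quad\text{and}\quad X-\mathbb EX\in\mathcal S(\lambda\sigma),\qquad\text{with }\lambda=K_0\sqrt{\log M}, \tag{14}$$

where $K_0\ge2$ is an absolute constant. Indeed, for unit vectors $u$ we have $\mathbb P(|\langle u,X\rangle|>x)\le2Me^{-x^2/(2\sigma^2)}$. The $\psi_2$-norm of $\langle u,X\rangle$ is therefore at most a constant times $\sigma\sqrt{\log M}$, and (14) follows from Proposition 2.5.2 and Lemma 2.6.8 of Vershynin (2018).

STEP 1. *Let $M=\max(1/\alpha,1/\beta)$ and $\lambda=K_0\sqrt{\log(2M)}$. There is a finitely supported probability $\pi$ such that the convex function*

$$S(x)=\int e^{\langle u,x\rangle-\sigma^2|u|^2/2}\,d\pi(u)$$

*exceeds $M$ on $A=\{x\in\mathcal F:\Delta(x)\ge4\lambda\omega_0(\sigma)\}$.*

PROOF. Suppose $A$ is nonempty, and let $X$ take its values in $A$. We claim that $\mathbb Ee^{\langle u,X\rangle-\sigma^2|u|^2/2}>2M$ for some $u$.

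Otherwise (14) applies. With $m=\mathbb EX$, both $X-m$ and a random sign times $m$ then belong to $\mathcal S(\lambda\sigma)$ and take their values in $\lambda\mathcal F$. This gives

$$\mathbb E\Delta(X)\le\mathbb E\Delta(X-m)+\Delta(m)\le3\lambda\omega_0(\sigma),$$

which contradicts $X\in A$. Now apply (d) to $\int S\,d\mu$, with $\mu$ ranging over the probabilities on the compact set $A$. We obtain $\sup_\pi\min_AS\ge2M$. □

STEP 2. *The upper bound.* Accept the hypothesis when

$$Y\in(\mathcal C\cap\mathcal F)+\{S\le M\}.$$

This region is closed and convex, hence an intersection of half-spaces, so the test has the required form. For $\xi\in\mathcal S(\sigma)$ we have $\mathbb ES(\pm\xi)\le1$. In particular the level is at most $1/M\le\alpha$.

Let $f\in\mathcal F$. With probability at least $1-\beta$, $S(-\xi)\le M$. If the test accepts on this event, write $Y=\theta+z$ with $\theta\in\mathcal C\cap\mathcal F$ and $S(z)\le M$. The point

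$$x=\frac{f-\theta}2=\frac{z-\xi}2$$

belongs to $\mathcal F$ and satisfies $S(x)\le M$. By Step 1, $\Delta(f)\le2\Delta(x)<8\lambda\omega_0(\sigma)$. The separation rate is thus at most $8\lambda\omega_0(\sigma)$.

STEP 3. *The lower bound.* Consider a level-$\alpha$ test whose power under $\mathcal N(0,\sigma^2I/2)$ errors is at least $1-\beta$ on $\mathcal F\cap\{\Delta\ge\rho\}$. Let $X\in\mathcal S(\sigma)$ take its values in $\mathcal F$, and let $x>0$ be such that $q=\mathbb P(\Delta(X)\ge x)>0$.

Let $X'$ be $X$ conditioned on this event. It satisfies (14) with $\lambda=K_0\sqrt{\log(e/q)}$. Draw

$$f=\frac{\eta X'}{2\lambda}\in\mathcal F,\qquad Y=f+\frac\sigma{\sqrt2}\varepsilon.$$

Then $Y-\mathbb Ef\in\mathcal S(\sigma)$, so its law is a null distribution. Since $|\mathbb Ef|\le\eta\sigma/2$, fact (a) shows that this law is at total variation distance less than $\eta$ from that of $Y$.

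The average power is therefore less than $1-\beta$, which forces $\eta x/(2\lambda)<\rho$. Equivalently,

$$\mathbb P(\Delta(X)\ge x)\le\exp\left\{1-\Big(\frac{\eta x}{2K_0\rho}\Big)^2\right\}.$$

Integrating over $x$ gives $\mathbb E\Delta(X)\le K\rho$. □

## 9. Proofs of Theorem 1 and Proposition 1.

9.1. *Proof of Theorem 1.* Let $\mathcal T'$ be the set of nonzero $t\in\mathcal T$ such that $h(t)=\langle t,\theta_t\rangle$ for some $\theta_t\in\mathcal C$, and let $b=\sup_{t\in\mathcal T'}|t|$.

STEP 1. *The function $\Delta$ is $b$-Lipschitz for the Euclidean norm, $W$ is nondecreasing, and*

$$\sigma b\le\sqrt{2\pi}\,W(\sigma), \tag{15}$$

$$W(\lambda\sigma)\le\lceil\lambda^2\rceil W(\sigma)\qquad\text{for }\lambda>0. \tag{16}$$

PROOF. Let $f\notin\mathcal C$, let $\theta$ be a nearest point of $\mathcal C$, and let $t$ attain (2). Then $v(t,f)=\|f-\theta\|\ge\langle t,f-\theta\rangle$, so $h(t)=\langle t,\theta\rangle$ and $t\in\mathcal T'$. This gives the Lipschitz property. For $t\in\mathcal T'$ we have $\Delta(\theta_t+x)\ge\langle t,x\rangle_+$, which gives (15).

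The function $\sigma\mapsto\mathbb E\Delta(\theta+\sigma\varepsilon)$ is convex and even, so $W$ is nondecreasing. If $\theta'\in\mathcal C$ is nearest to $\theta+x$, then

$$\Delta(\theta+x+y)\le\Delta(\theta+x)+\Delta(\theta'+y).$$

Taking independent Gaussian $x$ and $y$ yields $W((\sigma_1^2+\sigma_2^2)^{1/2})\le W(\sigma_1)+W(\sigma_2)$, and (16) follows. □

STEP 2. *The upper bound.* A noncentral $\chi^2$ variable is stochastically larger than the central one, so $\mathbb P(\hat\sigma<\sigma)\le\alpha/2$. Under the null, Markov's inequality gives $\mathbb P(\Delta(Y)>2W(\sigma)/\alpha)\le\alpha/2$. Thus $\Phi^*$ has level $\alpha$.

Since $\inf_kq_k/k>0$, we have $\mathbb E\hat\sigma^2\le K\sigma^2$ under the alternative. Also $\Delta(Y)\ge\Delta(f)+\sigma\langle t,\varepsilon\rangle$, where $t\in\mathcal T'$ attains (2). Hence, with probability at least $1-\beta$,

$$\hat\sigma\le K\sigma\qquad\text{and}\qquad\Delta(Y)\ge\Delta(f)-K\sigma b. \tag{17}$$

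By (15) and (16), the test rejects on this event as soon as $\Delta(f)\ge KW(\sigma)$.

STEP 3. *The lower bound.* Let $\Phi$ have level $\alpha$, and let $\rho>\rho_\sigma(\Phi)$. For $t\in\mathcal T'$, fact (a) shows that the power at $f=\theta_t+\eta\sigma t/|t|$, $f'=0$, is less than $1-\beta$. As $\Delta(f)\ge\eta\sigma|t|$, we get $\rho\ge\eta\sigma b$.

Next fix $\theta\in\mathcal C$ and set $\tau^2=\eta\sigma^2/2$. Draw $f\sim\mathcal N(\theta,\tau^2I)$ and $f'\sim\mathcal N(0,\tau^2I)$ independently. The law of $(Y,Y')$ is then the null distribution with mean $(\theta,0)$ and variance $\sigma^2+\tau^2$. Therefore

$$\mathbb P\big(\Delta(f)\ge\rho,\ |f'|^2\le k\sigma^2\big)\le\frac\alpha{1-\beta}\le1-\eta.$$

Since $\mathbb P(|f'|^2>k\sigma^2)\le\eta/2$, it follows that $\mathbb P(\Delta(f)<\rho)\ge\eta/2$.

The Gaussian Poincaré inequality gives $\operatorname{Var}\Delta(f)\le\tau^2b^2$. By Chebyshev's inequality,

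$$\mathbb E\Delta(f)\le\rho+\tau b\sqrt{2/\eta}=\rho+\sigma b\le2\rho/\eta.$$

Taking the supremum over $\theta$ and using (16), we obtain $W(\sigma)\le\lceil2/\eta\rceil\,2\rho/\eta$. □

9.2. *Proof of Proposition 1.* The map $r(y)=y-\Pi y$ is 1-Lipschitz and is the gradient of the convex function $\Delta^2/2$. Almost everywhere, its Jacobian is therefore symmetric with eigenvalues in $[0,1]$.

*Level.* The map $\Psi(y)=y-r(y)/2$ is Lipschitz and injective. Since $1-x/2\ge2^{-x}$ on $[0,1]$, we have $\det\nabla\Psi\ge2^{-\mathrm{df}}$. For $f\in\mathcal C$ we have $\langle r(y),y-f\rangle\ge|r(y)|^2$, and so

$$|\Psi(y)-f|^2\le|y-f|^2-\tfrac34\Delta^2(y).$$

The change of variables $z=\Psi(y)$ in the integral of the $\mathcal N(f,\sigma^2I)$ density now gives

$$\mathbb E\Big[2^{-\mathrm{df}(Y)}\exp\big\{3\Delta^2(Y)/(8\sigma^2)\big\}\Big]\le1.$$

The level follows from Markov's inequality and $\mathbb P(\hat\sigma<\sigma)\le\alpha/2$.

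*Power.* Let $w^2=\mathbb E\Delta^2(\Pi f+2\sigma\varepsilon)$. A supporting half-space at $\Pi f$ shows that $w^2\ge2\sigma^2$. The function $\psi(\lambda)=\mathbb E\Delta^2(f+\lambda\sigma\varepsilon)/2$ is convex and even, and

$$\Delta(f+2\sigma\varepsilon)\le\Delta(f)+\Delta(\Pi f+2\sigma\varepsilon).$$

By Gaussian integration by parts,

$$\sigma^2\,\mathbb E\,\mathrm{df}(Y)=\psi'(1)\le\psi(2)-\psi(0)\le\Delta(f)w+w^2/2.$$

We apply Markov's inequality to $\mathrm{df}(Y)\ge0$ and argue as for (17). With probability at least $1-\beta$, the threshold of the test is at most $K(\Delta(f)w+w^2)$, while $\Delta(Y)\ge\Delta(f)-Kw$. The test then rejects under (6).

Finally, the Poincaré inequality, (15) and (16) give $w^2\le W(2\sigma)^2+4\sigma^2\le KW(\sigma)^2$, since here $b=1$. □

## 10. Proof of Proposition 2.

Set $R=\sqrt n$, $M=\lceil e^{2n}\rceil$, $\kappa=e^{-5}$ and $\gamma=\kappa^2/32$.

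*Construction.* We use random coding, as in Han and Verdú (1993). Draw $u_1,\dots,u_{2M}$ independently and uniformly on the unit sphere. Two given points are within distance $\kappa$ with probability at most $\kappa^{n-1}$, and $4M^2\kappa^{n-1}\to0$.

Let $P_1$ and $P_0$ be the uniform mixtures of the laws $\mathcal N(Ru_j,I)$ over $j\le M$ and $j>M$, respectively. The density of each component with respect to $\mathcal N(0,I)$ has second moment $e^n$. The expected squared $\mathbb L^2$ distance between the densities of $P_0$ and $P_1$ is therefore at most $2e^n/M\to0$.

For large $n$ we can thus fix $\kappa$-separated points $u_j$ for which the total variation distance between $P_0$ and $P_1$ is less than $\eta$. Define

$$Q_j=\{x\in B(0,R):\langle u_j,x\rangle>(1-\gamma)R\},$$

$$\mathcal C_1=B(0,R)\setminus Q_1,\qquad\mathcal C_2=B(0,R)\setminus\bigcup_{j\le M}Q_j.$$

Each cap $Q_j$ lies in $B(Ru_j,\kappa R/4)$, so the caps are at mutual distance at least $\kappa R/2$.

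*Proof of* (i). A ball $B(x,\kappa R/5)$ meets at most one cap. If it meets a cap removed from the body under consideration, map the axis of that cap to $u_1$. Otherwise map $x$ to $|x|u_{2M}$. This point is at distance at least $\kappa R/2$ from each $Ru_j$ with $j\le M$, so the image ball meets no removed cap.

*The lower bound in* (ii). The points $Ru_j$ with $j>M$ belong to $\mathcal C_2$. Those with $j\le M$ are at distance at least $\gamma R$ from it. By the choice of $P_0$ and $P_1$, $\rho^*(\mathcal C_2,1)\ge\gamma\sqrt n$.

*The upper bounds.* Shrinking $f$ toward the origin shows that its distance to either body is at most twice the largest violation of the defining constraints, which are $|f|\le R$ and $\langle u_j,f\rangle\le(1-\gamma)R$. It suffices to detect a violation of constant size.

For $\sigma\le1$, the statistic $|Y|^2-n\sigma^2$ has mean $|f|^2$ and variance at most $6\max(|f|,R)^2$. By Chebyshev's inequality it gives a level-$\alpha/2$ test of $|f|\le R$ with power $1-\beta$ when $|f|\ge R+K$. For $\mathcal C_1$ we add a one-dimensional test of the remaining constraint, which proves $\rho^*(\mathcal C_1,1)\le K$.

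For $\mathcal C_2$, take $\sigma^2\le\kappa^2/1000$ and split $Y$ into $Y_1,Y_2$. Choose $\hat\jmath\le M$ maximizing $\langle u_j,Y_1\rangle$, and test constraint $\hat\jmath$ at level $\alpha/2$ using $Y_2$.

Suppose that constraint $j$ is violated and that $|f|\le R+K$. For large $n$ we have $|f|\le(1+\gamma)R$, and hence $|f-Ru_j|^2\le5\gamma R^2\le(0.4\kappa R)^2$. For $l\ne j$ it follows that

$$\langle u_j-u_l,f\rangle\ge0.1\,\kappa R\,|u_j-u_l|.$$

Therefore

$$\mathbb P(\hat\jmath\ne j)\le M\exp\{-\kappa^2n/(400\sigma^2)\}\to0.$$

A violation of constant size is thus detected with probability at least $1-\beta$. This proves (iii). □
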